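\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Fab}{F^{ab}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\sw}{\mathsf w}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{H^1_{\rm cusp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pt}[1]{\medskip\noindent\textbf{(#1)}\ }

\begin{document}

\title[Rationality of cuspidal automorphic cohomology]{Rationality of cuspidal automorphic cohomology on the Griffiths--Schmid varieties of $U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

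\begin{abstract}
A cohomology class of degree one on a Griffiths--Schmid variety of $U(2,1)$ has coefficients along the CM elliptic curves of the Kato--Usui boundary. Carayol showed that the Penrose transforms of scalar Picard cusp forms are spanned by classes with rational coefficients. We prove this for the whole cuspidal cohomology of every homogeneous line bundle $\cF_{a,b}$ other than $\cF_{-1,-1}$. This includes the negative bundles, whose classes do not come from Picard modular forms. For these bundles the coefficients determine the class, and the two types of boundary curve define the same rational structure up to a scalar. In the excluded weight we treat the endoscopic classes. The full statement there would imply the algebraicity of the Hecke eigenvalues of forms of Maass type.
\end{abstract}

\maketitle

Let $F$ be an imaginary quadratic field and $\Omega$ the non-classical flag domain of the quasi-split unitary group in three variables over $F$. The congruence quotients $\Gamma\backslash\Omega$ are not algebraic, so the cohomology of their homogeneous line bundles $\cF_{a,b}$ has no evident arithmetic structure. Carayol proposed one in \cite{Ca3}. Each cusp contributes two CM elliptic curves, of types (b+) and (b$-$), to the partial compactification of Kato and Usui \cite{KU}. Along each curve, a class of degree one has a sequence of coefficients, which lie in spaces defined over $\Fab$. Carayol computed them for the Penrose transform of a scalar Picard cusp form of weight $k\ge2$, and deduced that the image of this transform is spanned by classes with $\Fab$-rational coefficients \cite[Th\'eor\`eme 2, Corollaire 1]{Ca3}. The weights $(a,b)$ so reached are $(1-k,k-2)$ and $(k-2,1-k)$.

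Green, Griffiths and Kerr \cite{GGK} later studied the values at CM points of the classes given by Penrose transforms, and Kerr and Pearlstein \cite{KP} described the boundary components needed for other groups. To our knowledge, the rationality of boundary coefficients has been obtained only through Penrose transforms of holomorphic forms. These land in the half-plane $a+b\ge-1$. They miss the quadrant $a,b\le-1$, where $H^1(\Omega,\cF_{a,b})$ realizes the non-holomorphic discrete series and their limits.

Our main result (Theorem 3) is the following. \emph{For every $(a,b)\ne(-1,-1)$, the cuspidal part of $H^1(\Gamma\backslash\Omega,\cF_{a,b})$ is spanned by classes whose coefficients of type \textup{(b+)} are rational over $\Fab$, and likewise for type \textup{(b$-$)}. If moreover $a,b\le-1$, each of these conditions defines an $\Fab$-structure on the cuspidal part, and the two structures differ by a scalar depending only on $F$, $a$ and $b$.}

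In the weight $(-1,-1)$ we fall short. The coefficients still determine a cuspidal class, but we prove their rationality only on the endoscopic part. Rationality on the rest would settle the open algebraicity problem that motivates \cite{Ca1}.

We replace the Penrose transform by theta lifts of holomorphic forms on unitary groups in at most four variables. The coefficients of such a lift are finite sums of CM values and of Petersson products with theta series, and every cusp form we need is a sum of such lifts. The method has several predecessors. Kudla \cite{Ku1} and Murase--Sugano \cite{MS} studied the Fourier--Jacobi coefficients of holomorphic lifts from $U(1,1)$, and Harris \cite{Ha2} studied the rationality of the theta correspondence. Pollack \cite{Po} used lifts of holomorphic forms to produce quaternionic cusp forms with algebraic Fourier coefficients. For $U(2,n)$ this was done by Hilado, McGlade and Yan \cite{HMY}, and Eisenstein series are treated in \cite{KS}. The last three papers concern coefficients on which the centre of the Heisenberg group acts trivially. The boundary coefficients of a cuspidal class belong to its non-trivial characters.

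Sections 1 and 2 define cuspidal classes and write their coefficients as integrals over the Heisenberg group. Section 3 shows that the coefficients determine the class. Section 4 treats CM values of holomorphic forms, and Section 5 the coefficients of their theta lifts. Section 6 shows that there are enough lifts, and Section 7 concludes.

\section{Cuspidal cohomology classes}

\pt{1.1} Write $F=\Q(\sqrt{-d})\subset\C$, with $\sqrt{-d}=i\sqrt d$. Let $V=F^3$ carry the form $H(x,y,t)=|y|^2-2\Re(x\bar t)$, and put $G=U(V)$. A point of $\Omega$ is a pair consisting of a column $p={}^t(x,y,t)$ and a row $L=(u,v,w)$, each up to scalars, such that
\[
Lp=0,\qquad H(p)>0,\qquad H^*(L):=|v|^2-2\Re(u\bar w)>0 .
\]
Sections of $\cF_{a,b}$ are functions homogeneous of degree $a$ in $p$ and $b$ in $L$. Throughout, $\Gamma\subset G(\Q)$ is a neat congruence subgroup. It lies in $SU(V)$, as in \cite{Ca3}. Brackets denote adelic quotients, and $\psi$ is the character of $\Q\backslash\A$ equal to $e^{2\pi iz}$ on $\R$.

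Let $K\subset G(\R)$ be the stabilizer of the line through ${}^t(\frac12,0,1)$. Let $V_0$ be the line of the second coordinate in $V$, and put $M=U(V_0)(\R)\subset K$. The flag $({}^t(-\frac12,0,1),(0,1,0))$ has as stabilizer a torus $T\subset K$. Its antiholomorphic tangent space is a nilpotent subalgebra $\mathfrak n$ of $\mathfrak g=\mathfrak{gl}_3(\C)$. For a module $\mathcal X$ consider the Lie algebra complex
\[
C^\bullet(\mathcal X)=\Hom_T(\wedge^\bullet\mathfrak n,\mathcal X\otimes\C_{a,b}),
\]
where $\C_{a,b}$ is the fibre of $\cF_{a,b}$. For $\mathcal X=C^\infty(\Gamma\backslash G(\R))$ this is the Dolbeault complex. We define $\Hc(\Gamma\backslash\Omega,\cF_{a,b})$ as the space of classes of cocycles with values in cusp forms. This is the analytic definition at the end of \cite[\S1]{Ca3}.

This space is spanned by classes $\varphi\circ\kappa$, where $\pi_\infty$ is an irreducible unitary $(\mathfrak g,K)$-module, $\kappa\in C^1(\pi_\infty)$ is a cocycle, and $\varphi$ maps $\pi_\infty$ to cusp forms. By the Casselman--Osborne lemma we may assume that $\pi_\infty$ has infinitesimal character $(a+1,0,-b-1)$. These three integers are equal only for $(a,b)=(-1,-1)$.

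\pt{1.2} For $a,b\le-1$ we use the following standard facts \cite{KV,SW,Wo}. The module $\pi_\infty$ cohomologically induced from this weight is irreducible. It is the discrete series, or limit of discrete series, whose two simple roots are non-compact. By Frobenius reciprocity there is a cocycle $\kappa$ such that $\varphi\mapsto\varphi\circ\kappa$ identifies $\Hom_{\mathfrak g,K}(\pi_\infty,\mathcal X)$ with $H^1(C^\bullet(\mathcal X))$ for every $(\mathfrak g,K)$-module $\mathcal X$. Finally $H^1(\Omega,\cF_{a,b})$ is Hausdorff, and the same map is a topological isomorphism
\begin{equation}\label{max}
\Hom_{\mathfrak g,K}\bigl(\pi_\infty,C^\infty(G(\R))\bigr)\xrightarrow{\ \sim\ }H^1(\Omega,\cF_{a,b}).
\end{equation}

The domain $\Omega$ is covered by projective lines on which $\cF_{a,b}$ has degree $a+b<0$, so $H^0(\Omega,\cF_{a,b})=0$. Hence an exact $(0,1)$-form that is invariant under a subgroup of $G(\R)$ has an invariant primitive.

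\section{Boundary coefficients as Fourier--Jacobi integrals}

\pt{2.1} Let $N$ be the group of matrices
\[
n(\alpha,z)=\begin{pmatrix}1&\alpha&\beta\\0&1&\bar\alpha\\0&0&1\end{pmatrix},\qquad \beta=\tfrac12|\alpha|^2+z\sqrt{-d},
\]
and put $\Gamma_N=\Gamma\cap N$. Parametrize the divisors $S^+=\{u=0\}$ and $S^-=\{t=0\}$ of $\Omega$ by
\[
({}^t(X,Y,1),(0,1,-Y))\quad\text{and}\quad({}^t(Y,1,0),(1,-Y,X)),\qquad \Delta:=|Y|^2-2\Re X>0 .
\]
On $S^+$ the element $n(\alpha,z)$ acts by $(X,Y)\mapsto(X+\alpha Y+\beta,Y+\bar\alpha)$. On $S^-$ it acts by the same formula with $\alpha$ and $\beta$ conjugated. The displayed representatives trivialize $\cF_{a,b}$ on $S^\pm$, invariantly under $N$.

Let $r\in\Q^\times$ have sign $\eps$, and put $\lambda_r=2\pi|r|/\sqrt d$. A \emph{theta function of index $r$} is an entire function $\vartheta$ such that $\vartheta(Y)e^{-\lambda_rX}$ is $\Gamma_N$-invariant on $S^\eps$. Write $\vartheta^*(n)$ for the value of this product at $n\cdot(0,0)$. Following Shimura \cite{Sh2}, call $\vartheta$ \emph{arithmetic} if $\vartheta^*(N(\Q))\subset\Fab$.

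The coefficient $\omega_r$ of a class $\omega\in H^1(\Gamma_N\backslash\Omega,\cF_{a,b})$ is the following linear form on theta functions of index $r$:
\begin{equation}\label{coef}
(\omega_r,\vartheta)=\int_{\Gamma_N\backslash\{\Delta=\rho^2\}}\omega|_{S^\eps}\wedge\vartheta(Y)e^{-\lambda_rX}\,dX\wedge dY .
\end{equation}
By Stokes' theorem it depends neither on the Dolbeault representative nor on $\rho>0$.

These are the coefficients of \cite[(3.2)]{Ca3}, read through Serre duality. Indeed, let $n(0,z_0)$, with $z_0>0$, generate the centre of $\Gamma_N$. Then $\Gamma_N\backslash S^\eps$ is a bundle of punctured discs over the boundary curve of type (b$\eps$). Carayol takes the Laurent coefficient of order $|r|z_0$ along the discs. Integrating first over the circles shows that \eqref{coef} is $\pm z_0\sqrt{-d}$ times the integral of that coefficient against $\vartheta\,dY$.

The coefficients at the other cusps are those of the classes $\gamma^*\omega$, $\gamma\in G(\Q)$. We call $\omega$ \emph{$\eps$-rational} if $((\gamma^*\omega)_r,\vartheta)\in\Fab$ for all $\gamma\in G(\Q)$, all $r$ of sign $\eps$ and all arithmetic $\vartheta$. This is the rationality of \cite{Ca3} up to one overall constant, which accounts for $2\pi i$ and the CM period of $dY$. The coefficient of order zero of a cuspidal class is a constant term along $N$, so it vanishes.

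\pt{2.2} We shall use the following theorem of Shimura \cite{Sh1}.

\smallskip
\noindent\textbf{(CM)} \emph{Let $f$ be an elliptic modular form of congruence level and weight $k\in\frac12\Z$, with Fourier coefficients in $\Q^{ab}$. Let $\delta$ be the Maass--Shimura operator, and let $\mathfrak z\in F$ lie in the upper half-plane. Then $(\delta^jf)(\mathfrak z)\in\eta(\mathfrak z)^{2k+4j}\Fab$, where $\eta$ is Dedekind's function.}
\smallskip

Let $\varphi^\eps_\omega(g)$ be the coefficient of $d\bar Y$ in $(g^*\omega)|_{S^\eps}$ at $(X,Y)=(-\frac12,0)$. These two points lie in one $K$-orbit and are fixed by $M$. So for $\omega=\varphi\circ\kappa$ we have $\varphi^\eps_\omega=\varphi(\xi^\eps)$, where $\xi^\eps\in\pi_\infty$ is an eigenvector of $M$ (possibly zero) depending only on $\kappa$.

Put $a(\rho)=\diag(\rho,1,\rho^{-1})$. For a function $f$ on $G(\R)$ that is periodic under the centre of $N$, let $f_r(g)$ be the mean value in $z$ of $f(n(0,z)g)\psi(-rz)$. Put
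\[
I_r(f,\rho)=\int_\C f_r\bigl(n(\alpha,0)a(\rho)\bigr)\,e^{-\lambda_r|\alpha|^2/2}\,d^2\alpha .
\]
For an adelic automorphic form $f$ and $g\in G(\A_f)$, put
\[
C_f(r,g)=|r|\,I_r\bigl(f(\,\cdot\,,g),|r|^{-1/2}\bigr).
\]

\begin{proposition}\label{P1}
There is a constant $c_F\neq0$ with the following property. Let $\varphi$ map $\pi_\infty$ to adelic cusp forms, and for $g\in G(\A_f)$ let $\omega^g$ be the class of $\varphi(\,\cdot\,,g)\circ\kappa$. Then all the $\omega^g$ are $\eps$-rational if and only if $C_{\varphi(\xi^\eps)}(r,g)\in c_F\Fab$ for all $g$ and all $r$ of sign $\eps$. All their coefficients of sign $\eps$ vanish if and only if all these numbers vanish.
\end{proposition}

\begin{proof}
We may assume $rz_0\in\Z$, since otherwise both $\omega_r$ and $I_r$ vanish. Put $k_r(n(\alpha,z))=\psi(-rz)e^{-\lambda_r|\alpha|^2/2}$. For $n_0\in N(\Q)$ define a theta function $\vartheta_{n_0}$ by
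\[
\vartheta_{n_0}^*(n)=\sum_{\nu}k_r(n_0^{-1}\nu n),
\]
where $\nu$ runs over $\Gamma_N$ modulo its centre. Up to a constant this is the reproducing kernel at $n_0$. Since $N(\Q)$ is dense, the $\vartheta_{n_0}$ span the theta functions of index $r$.

For $n\in N(\Q)$ the sum has the form $\sum_{\alpha}c(\alpha)\exp(2\pi i|r||\alpha|^2\mathfrak z)$, where $\mathfrak z=\sqrt{-d}/2d$ and $c$ is a periodic $\Q^{ab}$-valued function on a lattice of $F$. This is the value at $\mathfrak z$ of a theta series of weight one. By (CM) the functions $\eta(\mathfrak z)^{-2}\vartheta_{n_0}$ are arithmetic. They therefore span the arithmetic theta functions over $\Fab$.

Parametrize $\{\Delta=\rho^2\}$ by $n\mapsto na(\rho)\cdot(-\frac12,0)$ and unfold the sum over $\nu$. This gives
\begin{equation}\label{unf}
(\omega_r,\vartheta_{n_0})=c\,z_0\,\rho^{k}e^{\lambda_r\rho^2/2}\,I_r\bigl(\varphi^\eps_\omega(n_0\,\cdot\,),\rho\bigr),
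\end{equation}
where $c\in\Q^\times\sqrt d$ and $k\in\Z$ depend only on $a,b,\eps$. Take $\rho=|r|^{-1/2}$, which lies in $\Q^{ab}$. The exponential is then $e^{\pi/\sqrt d}$ for every $r$. Apply this to the classes $\gamma^*\omega^g$, using $f(\gamma\,\cdot\,,g)=f(\,\cdot\,,\gamma^{-1}g)$. Both assertions follow, with $c_F=\eta(\mathfrak z)^2e^{-\pi/\sqrt d}$.
\end{proof}

\section{The coefficients determine the class}

\begin{theorem}\label{T1}
Let $a,b\le-1$, and fix a sign $\eps$. A class in $\Hc(\Gamma\backslash\Omega,\cF_{a,b})$ whose coefficients of sign $\eps$ vanish at all cusps is zero.
\end{theorem}

\begin{proof}
The two signs are symmetric under the exchange of $p$ and $L$, so take $\eps=+$. Let $\pi_\infty$ and $\kappa$ be as in (1.2).

(i) We first construct a test class. Fix $r_0>0$ and a theta function $\vartheta\ne0$ of index $r_0$, and write $\lambda=\lambda_{r_0}$. On $\{t\ne0\}$ put $X=x/t$, $Y=y/t$ and
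\[
\omega^0=t^a(v+u\bar Y)^b\;\overline{\vartheta(Y)}\,e^{\lambda(X-|Y|^2)}\,d\bar Y .
\]
Here $\Delta=H(p)/|t|^2$ and $|v+u\bar Y|^2=H^*(L)+|u|^2\Delta\ge H^*(L)>0$, so the form is defined. It is $\bar\partial$-closed, because $\bar Y$ is the only antiholomorphic variable in it. It is $\Gamma_N$-invariant, because $t$, $v+u\bar Y$, $d\bar Y$, $\Delta$ and $\vartheta(Y)e^{-\lambda X}$ are.

We have $\vartheta^{(j)}(Y)=O((1+|Y|)^je^{\lambda|Y|^2/2})$. Take $p$ and $L$ of Euclidean norm one. Then each derivative of $\omega^0$ is
\[
O\bigl(|t|^{-A}H^*(L)^{-A}\exp(-\lambda H(p)/2|t|^2)\bigr)
\]
for some $A$. So $\omega^0$ extends by zero to a smooth closed form on $\Omega$, whose derivatives are bounded by negative powers of $H(p)H^*(L)$. In particular, each $C^k$-norm of $g^*\omega^0$ on a compact set is bounded by a power of $\|g\|$.

By \eqref{max} the class of $\omega^0$ is $\varphi^0\circ\kappa$ for a unique $\varphi^0$, which is $\Gamma_N$-invariant. The inverse of \eqref{max} is continuous and equivariant, so $\varphi^0$ takes values in functions of moderate growth. By the Casselman--Wallach theorem, $\varphi^0$ extends continuously to the smooth vectors of $\pi_\infty$. By (1.2), the forms $\varphi^0\circ\kappa$ and $\omega^0$ are cohomologous on $\Gamma_N\backslash\Omega$. Finally $(\omega^0_{r_0},\vartheta)$ is a non-zero multiple of $\int|\vartheta|^2e^{-\lambda|Y|^2}d^2Y$, taken over the boundary curve. So $\omega^0_{r_0}\ne0$.

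(ii) Choose $h\in C_c^\infty(0,\infty)$ equal to $1$ at $r_0$ and to $0$ at the other points of $z_0^{-1}\Z$. The formula for $k_r$ makes sense for real $r$, and $\Psi=\int h(r)k_r\,dr$ is a Schwartz function on $N(\R)$. So $\xi'=\int\Psi(n)\pi_\infty(n)\xi^+\,dn$ is a smooth vector. If $\varphi$ has moderate growth and $\varphi(\xi^+)(g\,\cdot\,)$ is periodic under the centre of $N$, Fourier inversion gives
\begin{equation}\label{test}
\varphi(\xi')(g)=\sum_rh(r)\,I_r\bigl(\varphi(\xi^+)(g\,\cdot\,),1\bigr).
\end{equation}
For $\varphi=\varphi^0$ and a suitable $g=n_0$, this is non-zero by \eqref{unf}. Hence $\xi'\ne0$.

Now let $\varphi\circ\kappa$ be a cuspidal class whose coefficients of positive index vanish at all cusps. By \eqref{unf} and \eqref{test}, $\varphi(\xi')$ vanishes on $G(\Q)$. This group is dense in $G(\R)$, so $\varphi(\xi')=0$. Since $\pi_\infty$ is irreducible, $\varphi=0$.
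\end{proof}

\section{Holomorphic forms and theta series at CM points}

Put $\Sigma=\operatorname{Aut}(\C/\Fab)$. We shall meet linear and bilinear maps between spaces with $\Sigma$-action that depend on a hermitian space and on Hecke characters. Call such a family of maps \emph{uniformly rational} if it commutes with $\Sigma$ after division by a non-zero constant that depends only on $F$ and on the archimedean data. Here $\Sigma$ also acts on the characters, as in (4.2). Composites of uniformly rational maps are uniformly rational.

\pt{4.1} Let $(W,Q)$ be a hermitian space over $F$ of dimension $m$ and signature $(m_+,m_-)$, with $\min(m_+,m_-)\le1$. We view automorphic forms on $U(W)$ as functions of pairs $(\be,h)$, where $\be$ is an orthonormal frame of $W_\R$ and $h\in U(W)(\A_f)$. The standard group $U(m_+,m_-)$ acts on the frames. A frame is \emph{special} if its vectors are positive real multiples of vectors of $W$. The multipliers then lie in $\Q^{ab}$.

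Say that a Harish-Chandra module $\tau$ of $U(m_+,m_-)$ is \emph{of holomorphic type} if it is an irreducible unitary module with a highest or a lowest weight. Fix an extreme generator $\zeta_\tau$. A \emph{rational weight vector} is a weight vector in the $\Q$-form $U(\mathfrak{gl}_m(\Q))\zeta_\tau$. Let $\cA(W,\tau)$ be the space of homomorphisms from $\tau$ to automorphic forms on $U(W)$, and let $\cA_0(W,\tau)$ be its cuspidal part.

The next lemma is a form of the theorem of Shimura and Katz on CM values. We give the argument because we need constants independent of $W$ and of the frame.

\begin{lemma}\label{L1}
The spaces $\cA(W,\tau)\supset\cA_0(W,\tau)$ have $\Fab$-structures with the following property. For each rational weight vector $\zeta$ there is $c_\zeta\ne0$, depending only on $F,\tau,\zeta$, with $c_{\zeta_\tau}=1$, such that
\[
f(\zeta)(\be,h)\in c_\zeta\Fab
\]
for all rational $f$, all special $\be$ and all $h$.
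\end{lemma}

\begin{proof}
Suppose $W$ is definite. Then $f$ is a function of $h$ with values in the algebraic representation $\tau^\vee$, equivariant under $U(W)(\Q)$. Two special frames differ by a matrix over $\Fab$, so the assertion holds with $c_\zeta=1$.

Suppose $W$ is indefinite. After complex conjugation we may assume that $f$, restricted to the minimal $K$-type, is a finite collection of holomorphic modular forms on ball quotients. At small level these quotients are components of moduli spaces of polarized abelian varieties with $F$-action. The components and their automorphic bundles are defined over $\Fab$. So are the canonical and subcanonical extensions of the bundles. This gives the rational structures on holomorphic forms and on cusp forms.

The bundles are tensor constructions on the graded pieces of the Hodge filtration in one $F$-eigenspace of de Rham homology. Up to a constant depending on its weight, $f(\zeta)$ is a rational combination of components of an iterated Maass--Shimura derivative, all of the same weight. This derivative is obtained from the Gauss--Manin connection and the Kodaira--Spencer isomorphism, both defined over $\Fab$, followed by the projection given by the Hodge decomposition \cite{Ka,Ha1}.

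A special frame defines a CM point which is $\Fab$-rational at every level. So its abelian variety $A$ has all its torsion rational over $\Fab$. Fix an elliptic curve $E$ over $\Fab$ with complex multiplication by $F$ and with the same property. The orthogonal basis of $W=H_1(A,\Q)$ gives an isogeny between $A$ and $E^m$. It is defined over $\Fab$, since torsion points are dense.

The Hodge decomposition of $E$ is its decomposition under $F$. Hence that of $A$ is defined over $\Fab$, and the derivative has a rational value at our point. Each vector of $\be$ is a rational de Rham vector multiplied by one of two periods of $E$, according to the sign of its norm. The component of a rational tensor in the frame $\be$ therefore lies in $\Fab$ times a monomial in these two periods, whose exponents depend only on the weight. This proves the displayed property, after rescaling so that $c_{\zeta_\tau}=1$.

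Finally, $\tau$ may be a proper quotient of the generalized Verma module. The kernel is spanned by rational weight vectors, and the vanishing of $f$ on these can be tested at special frames, which are dense. So it is a rational condition.
\end{proof}

By real approximation, $f$ is determined by the values $f(\zeta_\tau)(\be,h)$ for one special $\be$ and all $h$. The group $\Sigma$ acts on $\cA(W,\tau)$ by acting on these values. This action commutes with $U(W)(\A_f)$.

Let $x\in W$ with $Q(x)$ of sign $\eps$, and put $W_x=x^\perp$. Let $U'\subset U(m_+,m_-)$ be the stabilizer of a standard basis vector $x_\eps$ of sign $\eps$. Adding $x/|Q(x)|^{1/2}$ to a special frame of $W_x$ gives a special frame of $W$.

The restriction of $\tau$ to $U'$ is unitary and admissible, so it is a direct sum of modules of holomorphic type. Each occurs once, by the multiplicity one theorem \cite{SZ1}. Let $j:\tau'\to\tau$ be one of them. The line through $j(\zeta_{\tau'})$ is defined by its weight and by the vanishing of certain root vectors, so we may take $j(\zeta_{\tau'})$ rational. Lemma \ref{L1} then shows that
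\begin{equation}\label{res}
\res:\cA(W,\tau)\to\cA(W_x,\tau'),\qquad f\mapsto (f\circ j)|_{U(W_x)},
\end{equation}
is uniformly rational. In particular its constant is independent of $x$.

\pt{4.2} A \emph{splitting character} is a unitary Hecke character $\chi$ of $F$ whose restriction to $\A^\times$ is a power of the quadratic character $\epsilon_F$. It has \emph{type} $\ell\in\frac12\Z$ if $\chi_\infty(z)=(z/|z|)^{2\ell}$. Since $\chi_\infty(F^\times)\subset\Fab$, applying $\sigma\in\Sigma$ to the finite part of $\chi$ gives a splitting character of the same type.

The Weil representation of a unitary dual pair depends on two splitting characters. We use Schr\"odinger models attached to rational polarizations. At the finite places, Kudla's formulas \cite{Ku2} involve only values of $\psi$, Weil indices, square roots of rational numbers and values of the two characters. Hence applying $\sigma$ to the values of Schwartz functions intertwines the finite part of the Weil representation with the one attached to the conjugate characters.

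Let $\sw_0$ be the Weil representation of $U(V_0)\times U(W)$, on $S_0=S_{0,\infty}\otimes S_{0,f}$, with theta functional $\theta_0$. The splitting character $\chi'$ for $U(W)$ will always be of type $\frac12$. For each $W$ fix an orthogonal basis $(e_i)$, with special frame $\be^0$, and use the Schr\"odinger model on its $\Q$-span. Rescaling the variables by $|Q(e_i)|^{1/2}$ identifies $S_{0,\infty}$ with a space depending only on the signature.

Each eigenspace $\Theta$ of $M$ in the span of the Hermite functions is a module of holomorphic type. Its weight spaces are lines, spanned by products of Hermite functions. For $s\in S_{0,f}$, the functions $h\mapsto\theta_0(\sw_0(h)(\zeta\otimes s))$, $\zeta\in\Theta$, define a \emph{theta series} $\theta_\Theta(s)\in\cA(W,\Theta)$.

\begin{lemma}\label{L2}
The map $s\mapsto\theta_\Theta(s)$ is uniformly rational. The same holds for the dual Weil representation.
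\end{lemma}

\begin{proof}
The value of $\theta_\Theta(s)(\zeta_\Theta)$ at $(\be^0,h)$ is a finite combination of products of series
\[
\sum_{t\in t_0+t_1\Z}H_{n_i}\Bigl(\sqrt{4\pi|Q(e_i)|\,\Im\mathfrak z}\;t\Bigr)\exp\bigl(2\pi i|Q(e_i)|\,\mathfrak z\,t^2\bigr),
\]
whose coefficients are values of $\sw_0(h)s$. Here $t_0,t_1\in\Q$, the point $\mathfrak z\in F$ is fixed, and the degrees $n_i$ of the Hermite polynomials depend only on $\Theta$. Up to a constant depending on $n_i$ and a power of $|Q(e_i)|^{1/2}$, such a series is the value at $\mathfrak z$ of $\delta^{\lfloor n_i/2\rfloor}$ applied to a unary theta series of weight $\frac12$ or $\frac32$. Now apply (CM).
\end{proof}

\pt{4.3} For a theta series $\theta\in\cA(W,\Theta)$ and $f\in\cA_0(W,\Theta^\vee)$, define $B(\theta,f)$ by
\[
\int_{[U(W)]}\theta(\zeta)f(\zeta')\,dh=\langle\zeta,\zeta'\rangle B(\theta,f).
\]
The measure has total mass one, and the pairing $\langle\,,\rangle$ is rational on the $\Q$-forms.

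\begin{lemma}\label{L3}
Suppose that $W$ is definite, or that $m\in\{2,3\}$ and $\Theta$ is a discrete series. Then $B$ is uniformly rational.
\end{lemma}

\begin{proof}
In the definite case $B(\theta,f)$ is a finite sum, with rational weights, of contractions of values of $\theta$ and $f$. So assume $W$ indefinite.

Decompose the theta series under $[U(V_0)]$. It suffices to treat the component $\theta^\nu(s)$ belonging to a character $\nu$. The group $\Sigma$ permutes these components and preserves $\nu_\infty$. Let $\mu$ be the base change of $\nu$ to $F$, divided by the splitting character of $U(V_0)$, and let $k\in\frac m2+\Z$ be its type. Up to a sign and a shift, the infinitesimal character of $\Theta$ is $(k,0)$ if $m=2$ and $(k,\frac12,-\frac12)$ if $m=3$. It is regular, so $|k|\ge m/2$.

The lift of $\nu$ is cuspidal. For $m=2$ this is because $\mu\ne1$. For $m=3$ the lift is square-integrable by Weil's criterion and tempered at infinity, so \cite{Wa} applies. It is irreducible or zero, by Howe duality and multiplicity one for $U(2)$ and $U(3)$ \cite{LL,Ro}.

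Its complex conjugate is spanned by theta series $\theta'{}^{\,\nu^{-1}}(s')$ of the dual Weil representation. By multiplicity one these fill an isotypic component of $\cA_0(W,\Theta^\vee)$, and $B(\theta^\nu(s),\cdot)$ kills the other components. The action of $\Sigma$ permutes isotypic components. By Lemma \ref{L2}, it therefore suffices to treat $B(\theta^\nu(s),\theta'{}^{\,\nu^{-1}}(s'))$ as a function of $\nu,s,s'$.

For factorizable $s,s'$ and a large finite set $S$ of primes, the Rallis inner product formula (\cite{GQT} for $m=2$, \cite{Li} for $m=3$) evaluates this number as
\[
c_\Theta\,c'\,\frac{L^S(m/2,\mu)}{L^S(m,\epsilon_F^m)}\prod_{p\in S}\int_{U(V_0)(\Q_p)}\langle\sw_0(u)s_p,s'_p\rangle\,\nu(u)^{-1}du .
\]
The local measures are rational, $c_\Theta$ depends only on the archimedean data, and $c'\in\Q^{ab}$ comes from measures and from the rescaling of variables.

Each local integral is a finite sum, together with two convergent geometric series if $p$ splits. It therefore commutes with $\Sigma$. The denominator is a fixed constant times a rational number. Since $|k|\ge m/2$, the point $m/2$ is critical for $\mu$. By the theorem of Damerell and Shimura \cite{Sh1}, $L^S(m/2,\mu)$ commutes with $\Sigma$ after division by a constant depending only on $F,k,m$.
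\end{proof}

\section{The coefficients of a theta lift}

\pt{5.1} Let $\sw$ be the Weil representation of $G\times U(W)$. Its splitting characters are $\chi$ for $G$, with restriction $\epsilon_F^m$, and $\chi'$ for $U(W)$. We use the mixed model, which consists of Schwartz functions $\Phi:W(\A)\to S_0$. With a suitable normalization of the symplectic form, the theta functional is $\theta(\Phi)=\sum_{x\in W}\theta_0(\Phi(x))$, and
\begin{equation}\label{mixed}
\begin{aligned}
(\sw(u,h)\Phi)(x)&=\sw_0(u,h)\Phi(h^{-1}x)\qquad (u\in U(V_0),\ h\in U(W)),\\
(\sw(n(\alpha,z))\Phi)(x)&=\psi(zQ(x))\,\mathsf h(\alpha x)\Phi(x),\\
(\sw(a(\rho))\Phi_\infty)(x)&=\rho^m\Phi_\infty(\rho x).
\end{aligned}
\end{equation}
Here $\mathsf h$ is the action on $S_0$ of the Heisenberg group of $V_0\otimes W$. The lift of a cusp form $f$ is $g\mapsto\int_{[U(W)]}\theta(\sw(g,h)\Phi)f(h)\,dh$.

A \emph{datum} $D$ consists of
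\begin{itemize}
\item a signature with $1\le m\le4$ and $\min(m_+,m_-)\le1$;
\item a type $\ell\in\frac m2+\Z$ for $\chi$;
\item a module $\tau$ of holomorphic type, which is tempered if $m\ge3$.
\end{itemize}
Let $\Xi=\sum\Phi_i\otimes\zeta_i$, where the $\Phi_i$ lie in the Fock space of $\sw_\infty$ and $\zeta_i\in\tau$. For a finite Schwartz function $\Phi_f$ and $f\in\cA_0(W,\tau)$, let $\theta(\Xi,\Phi_f,f)$ be the sum of the lifts of the $f(\zeta_i)$ with kernels $\Phi_i\otimes\Phi_f$.

\begin{theorem}\label{T2}
Fix a datum $D$, a vector $\Xi$ which is an eigenvector of $M$, and a sign $\eps$. There is a constant $c\ne0$ such that
\[
\sigma\bigl(c^{-1}C_{\theta(\Xi,\Phi_f,f)}(r,g)\bigr)=c^{-1}C_{\theta(\Xi,\sigma\Phi_f,\sigma f)}(r,g)
\]
for all $W,\chi,\chi',\Phi_f,f$ belonging to $D$, all $r$ of sign $\eps$, all $g\in G(\A_f)$ and all $\sigma\in\Sigma$. The lift on the right is formed with $\sigma\chi$ and $\sigma\chi'$.
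\end{theorem}

\begin{proof}
(i) By \eqref{mixed}, taking the coefficient of index $r$ restricts the sum over $W$ to the vectors with $Q(x)=r$. If there are none, both sides vanish. Otherwise they form one orbit, by Witt's theorem. Fix such an $x$ and put $H_x=U(W_x)$. The coefficient of index $r$, at $g_1\in G(\A)$, of the lift of $f(\zeta)$ is then
\begin{equation}\label{orbit}
\int_{H_x(\A)\backslash U(W)(\A)}\ \int_{[H_x]}\theta_0\bigl(\sw_0(h')\,[(\sw(g_1,h)\Phi)(x)]\bigr)\,f(\zeta)(h'h)\,dh'\,dh .
\end{equation}
The rapid decrease of cusp forms justifies the unfolding.

The measures of mass one on $[U(W)]$ and $[H_x]$ are products of an archimedean measure depending only on the signature and a rational measure on the finite adelic points. This is clear for definite groups. For the others it follows from the Gauss--Bonnet formula for ball quotients.

\smallskip
(ii) Choose a special frame $\be$ in which $x/|r|^{1/2}$ has coordinates $x_\eps$. Let $h_\be\in U(W)(\R)$ carry $\be^0$ to $\be$, and write $h_\infty=h_\be k$ with $k\in U(m_+,m_-)$. By \eqref{mixed},
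\[
\bigl(\sw(a(|r|^{-1/2}),h_\be k)\Phi_i\bigr)(x)=|r|^{-m/2}\,\sw_0(h_\be)\bigl[(\sw(k)\Phi_i)(x_\eps)\bigr].
\]
In the integral defining $C$, replace $\alpha$ by $|r|^{-1/2}\alpha$. This absorbs the factor $|r|$. The integral then applies to the bracket the operator
\[
P=\int_\C\mathsf h(\alpha x_\eps)\,e^{-\pi|\alpha|^2/\sqrt d}\,d^2\alpha ,
\]
which does not depend on $r$.

The space $S_{0,\infty}$ is the tensor product of the oscillator spaces of $\C x_\eps$ and of $x_\eps^\perp$. The operator $P$ is a multiple of the projection of the first factor onto its vacuum vector $\mathbf 1$. We may take all the $\Phi_i$ in one eigenspace of $M$. Then
\[
P\bigl[(\sw(k)\Phi_i)(x_\eps)\bigr]=\mathbf 1\otimes\zeta_i'(k),
\]
where the $\zeta'_i(k)$ are smooth vectors in a single eigenspace $\Theta'$ of $M$ in the second factor. This $\Theta'$ is an irreducible representation of $U'$. Let $\Theta$ be the eigenspace for $W$ that contains $\mathbf 1\otimes\Theta'$.

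\smallskip
(iii) For $s\in S_{0,f}$, the inner integral of \eqref{orbit} defines a continuous $U'$-invariant form on the smooth vectors of $\Theta'$ and $\tau$:
\begin{equation}\label{period}
(\zeta',\zeta)\longmapsto\int_{[H_x]}\theta_0\bigl(\sw_0(h'h_\be)(\mathbf 1\otimes\zeta'\otimes s)\bigr)\,f(\zeta)(h'h_\be)\,dh' .
\end{equation}
The space of such forms has dimension at most one \cite{SZ1}. If it is zero, all the coefficients vanish. Otherwise $\tau'=\Theta'^\vee$ is a summand of $\tau|_{U'}$. Let $\Lambda$ be the invariant form that restricts to the canonical pairing on $\Theta'\times\tau'$.

Suppose $W_x$ is indefinite. Then $m\ge3$, so $\tau$ is tempered. Its matrix coefficients are $O((1+t)e^{-(m-1)t})$ in the Cartan coordinate $t$, while the Haar measure of $U'$ has density $O(e^{2(m-2)t})$. Hence $\tau'$ is a discrete series. The form $\res f$ is bounded and tempered at infinity, so it is cuspidal \cite{Wa}. For definite $W_x$ cuspidality is automatic.

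The functional $\theta_0$ factors according to $W=Fx\oplus W_x$, so $\res\theta_\Theta(s)$ is a theta series of $W_x$. Thus \eqref{period} equals $\Lambda(\zeta',\zeta)\,B(\res\theta_\Theta(s),\res f)$, and Lemma \ref{L3} applies to this $B$.

\smallskip
(iv) The set $\{Q=r\}$ is closed in $W(\A_f)$ and is homeomorphic to $H_x(\A_f)\backslash U(W)(\A_f)$. So the finite part of the outer integral in \eqref{orbit} has a locally constant integrand of compact support. We obtain
\begin{equation}\label{formula}
C_{\theta(\Xi,\Phi_f,f)}(r,g)=Z_\infty\,|r|^{-m/2}\sum_jq_j\,B\bigl(\res\theta_\Theta(s_j),\res(h_jf)\bigr).
\end{equation}
Here the sum is finite, $q_j\in\Q$, $h_j\in U(W)(\A_f)$, $s_j=(\sw(g,h_j)\Phi_f)(x)$, and
\[
Z_\infty=\sum_i\int_{U'\backslash U(m_+,m_-)}\Lambda\bigl(\zeta'_i(k),\tau(k)\zeta_i\bigr)\,dk .
\]
The last integral converges because the $\Phi_i$ are Schwartz functions. It depends only on $D,\Xi,\eps$.

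The same $q_j$ and $h_j$ serve for the conjugate data, and $|r|^{-m/2}\in\Fab$. The theorem now follows from \eqref{formula}, using (4.2), \eqref{res} and Lemmas \ref{L2} and \ref{L3}.
\end{proof}

\section{Cusp forms as lifts of holomorphic forms}

\pt{6.1} We state the results that we need. The first is Rogawski's classification \cite{Ro}. The discrete spectrum of $G$ has multiplicity one. The base change $\Pi$ to $GL_3(\A_F)$ of a cuspidal representation $\pi$ is of one of three kinds.
\begin{itemize}
\item \emph{Stable:} $\Pi$ is cuspidal. Every member of the global packet is then cuspidal.
\item \emph{Endoscopic:} $\Pi$ is a sum of two or three distinct unitary cuspidal representations, one of which is a character trivial on $\A^\times$.
\item \emph{CAP:} $\Pi=\mu\boxplus\chi|\cdot|^{1/2}\boxplus\chi|\cdot|^{-1/2}$. Then $\pi$ is a theta lift from a hermitian line \cite{GR}.
\end{itemize}

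Suppose that $\pi$ is not CAP and that its infinitesimal character is given by integers $a_1\ge a_2\ge a_3$. The exponents of $\Pi_\infty$ lie in $\frac12\Z$, and have absolute value less than $\frac12$ by \cite{JS}. So they vanish, and $\pi_\infty$ is a discrete series or a limit.

Such a representation is described by attaching a sign to each $a_i$, according to the signature, with opposite signs on equal neighbours. It is of holomorphic type when the sequence changes sign at most once. The module of (1.2) has signs $(+,-,+)$.

\smallskip
\noindent\textbf{(A)} (Paul \cite{Pa}; see \cite{At} for this formulation.) \emph{Let $\ell$ differ from all the $a_i$. For $m=3$, the lift of $\pi_\infty$ is non-zero for exactly one signature. It is the discrete series or limit whose signs are obtained by reversing those of the $a_i<\ell$. For $m=4$, insert $\ell$ in this new sequence with either sign. Both results are lifts of $\pi_\infty$.}

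\smallskip
A change of conventions may reverse all the signs of the lift, which will not matter.

\smallskip
\noindent\textbf{(N)} (\cite{GRS,Ya} for $m=2$; \cite{HKS,Ya} for $m=3$; \cite{GQT} for $m=4$.) \emph{Let $\pi$ be cuspidal and not CAP. If $L(s,\Pi\otimes\chi^{-1})$ has a pole at $1$, then $\pi$ has a non-zero lift to some $W$ of dimension $2$. It has a non-zero lift to some $W$ of dimension $3$ if and only if $L(\frac12,\Pi\otimes\chi^{-1})\ne0$. Its lift to a given $W$ of dimension $4$ is non-zero if the earlier lifts in the Witt tower vanish, all local lifts are non-zero, and $L(1,\Pi\otimes\chi^{-1})$ is finite and non-zero.}

\smallskip
By Rallis' tower property, a lift is cuspidal if and only if the earlier lifts in its tower vanish. We also need a standard computation, of the kind used in \cite{GRS}.

\begin{lemma}\label{L4}
Let $\pi^0$ be a cuspidal representation of $G(\A)$. For some $\chi$ and some isotropic $W$ of dimension $3$, the lift of $\pi^0$ to $U(W)$ has a non-zero Whittaker coefficient.
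\end{lemma}

\begin{proof}
A non-zero cusp form is not invariant under the centre of $N(\A)$. So $\pi^0$ has a non-zero coefficient of some index $r\ne0$. Let $J=N\rtimes U(V_0)$ be the stabilizer of the vector $p_\infty={}^t(1,0,0)$. By the Stone--von Neumann theorem and Fourier analysis on $[U(V_0)]$, the period $\mathcal P$ of $\bar\pi^0$ over $[J]$ against theta series of index $r$ is non-zero, after a twist by some character of $[U(V_0)]$.

Let $W$ be the sum of a hyperbolic plane and a line $Fx_0$ with $Q(x_0)=r$. Use \eqref{mixed} with $V$ and $W$ exchanged. The space is $\mathcal S(V(\A))\otimes S_1$, where $S_1$ is the mixed model of the Weil representation $\sw_1$ of $G\times U(Fx_0)$. The theta functional is a sum over $V\times Fx_0$.

Integration over the centre of the unipotent radical of $U(W)$ leaves the isotropic vectors of $V$. The zero vector contributes only to the constant term. The others form the orbit of $p_\infty$. On the term indexed by $(p_\infty,x)$, the unipotent radical acts through a character that determines $x$. So the Whittaker coefficient attached to $x_0$ of the lift of $f\in\pi^0$, with kernel $\Phi\otimes s$, is
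\[
\int_{J(\A)\backslash G(\A)}\Phi(g^{-1}p_\infty)\,\mathcal P\bigl(\overline{gf},(\sw_1(g)s)(x_0)\bigr)\,dg .
\]
Varying $\chi$ produces every twist in $\mathcal P$. So we can arrange that the second factor, which is continuous, is not identically zero. As $g\mapsto g^{-1}p_\infty$ is injective on the quotient, the integral is non-zero for some $\Phi$.
\end{proof}

\pt{6.2} Let $\pi'$ be an irreducible cuspidal representation of $U(W)(\A)$ whose component at infinity is of holomorphic type. Call $\pi'$ \emph{good} if it and all its $\Sigma$-conjugates have zero lift to $U(V_0)$, the splitting characters being conjugated as well. Their lifts to $G$ are then cuspidal.

\begin{proposition}\label{P2}
Let $\pi$ be a cuspidal representation of $G(\A)$ whose infinitesimal character is given by integers $a_1\ge a_2\ge a_3$. If $\pi$ is stable, assume $a_1>a_3$. Then $\pi$ is the lift of a good representation belonging to some datum.
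\end{proposition}

\begin{proof}
If $\pi$ is CAP, it is a lift with $m=1$. Its cuspidality is the vanishing of the pairings $B$ of (4.3). By Lemmas \ref{L2} and \ref{L3} this condition is stable under $\Sigma$.

Suppose $\pi$ is not CAP. We first show that it has a non-zero cuspidal lift to some $U(W)$, with signature and archimedean component as required of a datum.

\smallskip
(i) \emph{$\pi$ is endoscopic.} Take for $\chi$ a character occurring in $\Pi$. By (N) there is a non-zero lift with $m=2$, and it is cuspidal. Its archimedean component is unitary, with infinitesimal character in $(\frac12+\Z)^2$. Such a representation of $U(2)$ or $U(1,1)$ is finite-dimensional, a discrete series or a limit. It is thus of holomorphic type.

\smallskip
(ii) \emph{$\pi_\infty$ is of holomorphic type, or some $a_i-a_{i+1}$ is at least $2$.} Take $m=4$, and choose the integer $\ell$ and the archimedean lift as follows, using (A).
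\[
\begin{array}{c|c|c}
\pi_\infty&\ell&\text{lift}\\\hline
(+,-,+)&a_1>\ell>a_2&(+,+,+,-)\\
(+,-,+)&a_2>\ell>a_3&(+,-,-,-)\\
(+,+,-)&\ell>a_1&(-,-,-,+)\\
(-,+,+)&a_3>\ell&(-,+,+,+)
\end{array}
\]
Let $p_0$ be an inert prime at which $\pi$ is unramified. Choose $\chi$ of type $\ell$ and ramified at $p_0$. This is possible because $U(1)(\R)\times U(1)(\Q_{p_0})$ is a compact subgroup of $[U(1)]$.

At every finite place some space of dimension $4$ has a non-zero local lift, by the conservation relation \cite{SZ2}. Almost everywhere the split space does. At $p_0$ the parameter of $\pi$ does not contain $\chi$. So both spaces of dimension $4$ have non-zero lifts there \cite[Theorem 4.4]{GI}, and by conservation no smaller space does. Choose the space at $p_0$ so that the local spaces come from a global $W$.

The value $L(1,\Pi\otimes\chi^{-1})$ is finite because $\chi$ does not occur in $\Pi$, and it is non-zero by \cite{JS}. So (N) applies, and the lift is cuspidal.

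\smallskip
(iii) \emph{$\pi_\infty$ has signs $(+,-,+)$, $a_1>a_2$, and the packet of $\pi$ contains a cuspidal $\pi^0$ with signs $(+,+,-)$.} Take $\chi$ from Lemma \ref{L4}. The lift of $\pi^0$ is cuspidal, since $\pi^0$ is not CAP. It is generic, so its archimedean component is not of holomorphic type. By (A) this forces $a_1>\ell>a_2$.

By (N) we get $L(\frac12,\Pi\otimes\chi^{-1})\ne0$. By (N) again, $\pi$ itself has a non-zero lift with $m=3$, which is cuspidal. By (A) that lift has signs $(+,+,-)$. The case $a_2>a_3$, with $\pi^0$ of signs $(-,+,+)$, is symmetric.

If $\pi$ is stable and $a_1>a_3$, then such a $\pi^0$ exists in one of these two cases. So (i)--(iii) cover all $\pi$.

\smallskip
Now let $\pi'$ be an irreducible summand of the complex conjugate of the lift just found. Suppose that some conjugate of $\pi'$ has a non-zero lift to $U(V_0)$. Conjugating back, the contragredient of $\pi'$ is at almost all places the lift of an automorphic character of $U(V_0)$. By the unramified theta correspondence, $\Pi$ then agrees almost everywhere with
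\[
\mu\boxplus\chi|\cdot|^{(m-2)/2}\boxplus\chi|\cdot|^{-(m-2)/2}
\]
for some Hecke character $\mu$. For $m=2,3,4$ this is not a sum of distinct unitary cuspidal representations, which contradicts \cite{JS}. So $\pi'$ is good.

The lift of $\pi'$ to $G$ is therefore cuspidal, and by construction it is not orthogonal to $\pi$. By Howe duality and multiplicity one it equals $\pi$.
\end{proof}

\section{The rationality theorem}

\begin{theorem}\label{T3}
Let $(a,b)\ne(-1,-1)$.

\textup{(i)} For each sign $\eps$, the space $\Hc(\Gamma\backslash\Omega,\cF_{a,b})$ is spanned by $\eps$-rational classes.

\textup{(ii)} If $a,b\le-1$, the $\eps$-rational classes form an $\Fab$-structure $H^\eps$ on this space. There is a constant $c_{a,b}\ne0$, depending only on $F,a,b$, such that $H^-=c_{a,b}H^+$.
\end{theorem}

\begin{proof}
(i) Fix a pair $(\pi_\infty,\kappa)$ as in (1.1). Let $\cU$ be the space of homomorphisms from $\pi_\infty$ to adelic cusp forms. Every cusp form on $\Gamma\backslash G(\R)$ extends by zero to an adelic one. So it suffices to treat the classes $\omega^g$ coming from $\cU$. For $\varphi\in\cU$, let $C^\eps(\varphi)$ be the function $C_{\varphi(\xi^\eps)}(r,g)$, with $r$ restricted to the sign $\eps$.

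Let $D$ be a datum whose archimedean lift is $\pi_\infty$. For $f$ in a good representation, the map $\Xi\mapsto\theta(\Xi,\Phi_f,f)$ has cuspidal, hence semisimple, image. By Howe duality it factors through $\pi_\infty$. Let $\cU_D\subset\cU$ be the span of all these maps. By Proposition \ref{P2}, $\cU=\sum_D\cU_D$.

Choose eigenvectors $\Xi^\pm$ of $M$ that map to $\xi^\pm$. Theorem \ref{T2} gives constants $c^\pm_D$ such that the space of pairs of functions
\[
\bigl(C^+(\varphi)/c_D^+,\ C^-(\varphi)/c_D^-\bigr),\qquad\varphi\in\cU_D,
\]
is stable under $\Sigma$. Its invariants under a compact open subgroup of $G(\A_f)$ form a finite-dimensional $\Sigma$-stable space.

Such a space of functions has a basis with values in $\Fab$. Indeed, choose points at which evaluation is an isomorphism onto $\C^n$; the dual basis is fixed by $\Sigma$. Therefore
\begin{equation}\label{span}
\cU_D\text{ is spanned by elements }\varphi\text{ such that }C^\pm(\varphi)\text{ takes values in }c_D^\pm\Fab\text{ for both signs.}
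\end{equation}
Multiplying these elements by $c_F/c^\eps_D$ and applying Proposition \ref{P1} proves (i).

\smallskip
(ii) By Theorem \ref{T1}, $\eps$-rational classes that are independent over $\Fab$ are independent over $\C$. With (i), this shows that $H^\eps$ is an $\Fab$-structure. Take $(\pi_\infty,\kappa)$ as in (1.2). Then $C^+$ and $C^-$ are injective on $\cU$. By \eqref{span}, it remains to show that $\cU$ is a sum of spaces $\cU_D$ on which $c_D^-/c^+_D$ is the same modulo $(\Fab)^\times$.

No CAP representation occurs in $\cU$, because lifts from a line are of holomorphic type. If some $a_i-a_{i+1}$ is at least $2$, case (ii) of Proposition \ref{P2} shows that a single datum suffices.

Otherwise both differences are at most $1$. The stable representations are then reached by a single datum with $m=3$. The endoscopic ones are reached by data with $m=2$ and $\ell\in\{a_1,a_2,a_3\}$. Each such $\ell$ determines its datum, by the conservation relation and Howe duality.

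Choose characters $\chi_i$, trivial on $\A^\times$, of types $a_i$ and pairwise distinct at some inert prime. At that prime the packet of $\chi_1\boxplus\chi_2\boxplus\chi_3$ realizes every character of the global component group. By Rogawski's multiplicity formula, the global packet therefore has cuspidal members with each possible archimedean component. Cases (i) and (iii) of Proposition \ref{P2} apply to a member with component $\pi_\infty$, case (i) with each $\chi_i$. So the spaces $\cU_D$ attached to our data have a non-zero intersection.

Each $\cU_D$ is spanned by elements whose image under the injective map $C^+$ has values in $\Fab$. The same then holds for their intersection. Let $\varphi\ne0$ be such an element of it. By \eqref{span}, $C^-(\varphi)$ takes values in $(c^-_D/c^+_D)\Fab$ for every one of our data. Since $C^-(\varphi)\ne0$, these ratios agree modulo $(\Fab)^\times$.
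\end{proof}

\medskip
\noindent\textbf{Final comment.} In the weight $(-1,-1)$, the module $\pi_\infty$ is the totally degenerate limit of discrete series studied in \cite{Ca1}. Theorem \ref{T1} holds in this weight. The proof of Theorem \ref{T3}(i) applies without change to the span of the classes coming from endoscopic representations, since Proposition \ref{P2} covers them. It does not apply to the stable ones, because no $\ell$ separates three equal integers, and we have not proved rationality for them.

Suppose that Theorem \ref{T3}(i) held in this weight for all $\Gamma$. At a neat level, $\cU$ is a finite direct sum of spaces $\Hc$. By Proposition \ref{P1} and Theorem \ref{T1}, the map $C^+$ would identify it with a finite-dimensional space spanned by $\Fab$-valued functions of $(r,g)$. Hecke operators act on these functions by finite sums of right translations in $g$. Their eigenvalues would thus be algebraic on every cuspidal representation with this archimedean component. The remaining case is therefore at least as hard as the algebraicity problem for forms of Maass type.

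\end{document}
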